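\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\title{Contact monoids and Murasugi sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\LL{\mathbb{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $h$ and $g$ be boundary-fixing diffeomorphisms of a compact surface $S$.
Baldwin showed that the contact manifold supported by the open book $(S,hg)$
arises by Legendrian surgery from the connected sum of those supported by
$(S,h)$ and $(S,g)$. We give a short proof which takes place entirely on a
page. Stabilizing along arcs that cut $S$ into a disk produces a surface which
is a Murasugi sum of $S$ and its image under the stabilizing Dehn twists. The
theorem then follows from a single conjugation.
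\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact, connected, oriented surface with nonempty boundary, and
let $Mod^+(S,\partial S)$ be its mapping class group relative to the boundary.
Each $\phi\in Mod^+(S,\partial S)$ determines an open book $(S,\phi)$, and
hence a contact 3-manifold $(M_{S,\phi},\xi_{S,\phi})$. By work of Giroux
\cite{giroux}, every closed contact 3-manifold arises in this way. Monodromies
can be composed, and it is natural to ask what this does to the contact
manifolds they support. The basic answer is the following theorem of Baldwin,
of which we give a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{baldwin}}]
\label{thm:main}
For all $h,g\in Mod^+(S,\partial S)$, there is a Legendrian link $\LL$ in
$(M_{S,h},\xi_{S,h})\,\#\,(M_{S,g},\xi_{S,g})$ on which contact
$(-1)$-surgery yields $(M_{S,hg},\xi_{S,hg})$.
\end{theorem}

The trace of this surgery is a Stein cobordism \cite{eliashberg}, and it is the
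source of the contact monoids of \cite{baldwin,bev}.

\begin{corollary}[\cite{baldwin,bev}]
\label{cor:monoid}
If a class of contact manifolds is closed under contact connected sum and
contact $(-1)$-surgery, then the monodromies on $S$ which support members of
that class are closed under composition.
\end{corollary}

This applies to the Stein, strongly and weakly fillable contact manifolds
\cite{eliashberg,weinstein,EH}, and, by theorems of Colin \cite{colin} and
Wand \cite{wand}, to the tight ones. Each of these classes contains
$(M_{S,id},\xi_{S,id})$, so each defines a monoid.

The cobordism has been constructed in three ways. Baldwin \cite{baldwin}
performs contact $(+1)$-surgery on curves in a convex Heegaard surface for
$M_{S,hg}$, and recognizes the connected sum using Heegaard Floer homology and
Honda's gluing theorem. Baker, Etnyre and Van Horn-Morris \cite{bev} put the
two monodromies on disjoint copies of $S$ in a larger page, and add Dehn twists
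until they reach a cable of $(S,hg)$. This requires computing the monodromy of
the cable and determining the contact structure it supports. Avdek \cite{avdek}
and Klukas \cite{klukas} work in all dimensions. They build a Liouville form on
the cobordism directly, show that it is Weinstein, and identify the contact
structures at its ends.

Our argument is closest to that of \cite{bev}, to which we owe the idea of
placing $h$ and $g$ on two copies of $S$ and adding twists that carry one copy
to the other. The new point is to let the copies \emph{overlap in a disk}. Then
no cable is needed, and ordinary stabilizations provide the twists. Namely,
stabilize $S$ along the system of arcs used in \cite{baldwin}, and let $\tau$
be the product of the resulting disjoint right-handed Dehn twists. We will see
that $S\cap\tau(S)$ is a disk, so that $g\cdot\tau h\tau^{-1}$ is the monodromy
of a Murasugi sum. Composing with $\tau$ is Legendrian surgery, and it gives
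$g\tau h$, which is conjugate to the stabilized monodromy $hg\tau$.

Section \ref{sec:proof} contains the complete proof. It uses three standard
facts about open books, one of which is Torisu's theorem on Murasugi sums.
Section \ref{sec:murasugi} is not needed for the proof. It shows that the same
conjugation reduces Torisu's theorem to the case of a boundary connected sum,
so that nothing deeper than that case is being assumed.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We represent mapping classes by piecewise smooth homeomorphisms, and extend
maps of subsurfaces by the identity. Conjugating the monodromy does not change
an open book up to equivalence. Neither does gluing a disk to the page along a
single boundary arc. We write $\tau_c$ for the right-handed Dehn twist about
$c$.

Suppose an oriented surface $F=X\cup P\cup Y$ is formed as follows. The piece
$P$ is a disk whose boundary contains arcs $u_1,v_1,\dots,u_m,v_m$, in this
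cyclic order and with disjoint interiors. The compact, possibly disconnected,
surfaces $X$ and $Y$ are glued to $P$ along the $u_j$ and the $v_j$,
respectively. Then $F$ is a \emph{Murasugi sum} of $S_1=X\cup P$ and
$S_2=P\cup Y$ along a $2m$-gon. (By thickening or thinning $X$, one can make
the arcs fill $\partial P$, or make them disjoint, as convenient.) The three
facts we need are these.

\begin{enumerate}
\item[(A)] \emph{Stabilization} \cite{giroux,etnyre}. If $F^+$ is $F$ with a
1-handle attached, and the simple closed curve $c\subset F^+$ crosses the
cocore of the handle once, then $(F^+,\psi\tau_c)$ and $(F,\psi)$ support
contactomorphic manifolds.

\item[(B)] \emph{Murasugi sum} (Torisu \cite{torisu}; see
\cite[Section 2]{ors} for this formulation). If $F$ is a Murasugi sum of $S_1$
and $S_2$, and $\phi_i\in Mod^+(S_i,\partial S_i)$, then $(F,\phi_1\phi_2)$
supports $(M_{S_1,\phi_1},\xi_{S_1,\phi_1})\,\#\,
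(M_{S_2,\phi_2},\xi_{S_2,\phi_2})$.

\item[(C)] \emph{Surgery} (\cite{gay}, \cite[Theorem 5.7]{etnyre}, with
Legendrian realization \cite{honda}). Disjoint simple closed curves
$c_1,\dots,c_n\subset F$ with connected complement can be realized as a
Legendrian link on a page of $(F,\psi)$. Contact $(-1)$-surgery on this link
yields the manifold supported by $(F,\psi\tau_{c_1}\cdots\tau_{c_n})$.
\end{enumerate}

Theorem \ref{thm:main} holds with the empty link when $S$ is a disk, so we
assume that $n=\operatorname{rank}H_1(S)$ is positive. Write $S$ as a disk $D$
with disjoint bands $R_1,\dots,R_n$ attached. Consider the model annulus and
rectangle
\[
A=(\mathbb{R}/3\mathbb{Z})\times[0,3]\quad\supset\quad R=[0,1]\times[0,3],
\]
oriented by $dx\wedge dy$. Identify each $R_i$ with $R$, preserving
orientation, so that $R_i$ meets $D$ along its top and bottom sides. Attach a
1-handle to the vertical sides of $R_i$ to complete it to a copy $A_i$ of $A$,
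and set
\[
F=S\cup A_1\cup\dots\cup A_n.
\]
The $A_i$ are disjoint. Let $c_i$ be the core of $A_i$. It crosses the cocore
$\{2\}\times[0,3]$ of the $i$th new handle once. The complement of
$c_1\cup\dots\cup c_n$ is connected, because both halves of each $A_i$ meet
$D$. The product $\tau=\tau_{c_1}\cdots\tau_{c_n}$ is the identity on $D$, and
on each $A_i$ it is the shear
\[
\tau(x,y)=(x+y,\,y).
\]

\begin{figure}[!htbp]
\begin{center}
\begin{tikzpicture}[x=2cm,y=1.15cm,font=\small]
\fill[blue!18] (0,0) rectangle (1,3);
\fill[red!18] (0,0)--(1,0)--(3,2)--(3,3)--cycle;
\fill[black!30] (0,-0.6)--(1,-0.6)--(1,1)--(0,0)--cycle;
\fill[black!30] (1,3.6)--(0,3.6)--(0,2)--(1,3)--cycle;
\draw (0,0) rectangle (3,3);
\draw (1,0)--(1,3);
\draw (0,0)--(3,3);
\draw (1,0)--(3,2);
\draw (0,2)--(1,3);
\draw (0,0)--(0,-0.6) (1,0)--(1,-0.6) (0,3)--(0,3.6) (1,3)--(1,3.6);
\draw[dashed] (0,1.5)--(3,1.5) node[right] {$c_i$};
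\node at (0.5,-0.32) {$D$};
\node at (0.5,3.32) {$D$};
\node at (0.72,0.3) {$T_i^-$};
\node at (0.28,2.7) {$T_i^+$};
\node at (0.5,1.85) {$R_i$};
\node at (2.5,2) {$\tau(R_i)$};
\end{tikzpicture}
\caption{The annulus $A_i$, with left and right edges identified. The gray
region belongs to the disk $P=S\cap\tau(S)$.}
\label{fig:annulus}
\end{center}
\end{figure}

\begin{proposition}
\label{prop:sum}
The subsurface $S\cup\tau(S)$ is a Murasugi sum of $S$ and $\tau(S)$, and $F$
is obtained from it by gluing on disks, each along a single boundary arc.
\end{proposition}

\begin{proof}
We have $\tau(S)=D\cup\bigcup_i\tau(R_i)$, where $\tau(R_i)\subset A_i$ is the
band on which $x-y\in[0,1]$ modulo $3$. On $R_i$ we have $-3\leq x-y\leq 1$, so
$R_i\cap\tau(R_i)$ consists of the two disjoint triangles
\[
T_i^-=R_i\cap\{y\leq x\},\qquad T_i^+=R_i\cap\{y\geq x+2\}
\]
shown in Figure \ref{fig:annulus}. Each meets $D$ in its horizontal side.
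Hence $P=S\cap\tau(S)=D\cup\bigcup_i T_i^\pm$ is a disk.

The rest of $S$ is attached to $P$ along the diagonal sides of the triangles,
and the rest of $\tau(S)$ along their vertical sides. Going counterclockwise
around $\partial P$, we traverse the vertical side of $T_i^-$ and then its
diagonal side. The same is true of $T_i^+$, which is the image of $T_i^-$ under
the half-turn $(x,y)\mapsto(1-x,3-y)$. So the two kinds of sides alternate, and
$S\cup\tau(S)$ is a Murasugi sum along a $4n$-gon.

What remains of $A_i$ is the two white triangles in the figure. Each has its
horizontal side in $\partial F$, and is glued to $S\cup\tau(S)$ along the arc
formed by its other two sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\tau$ identifies the open book $(S,h)$ with
$(\tau(S),\tau h\tau^{-1})$. By Proposition \ref{prop:sum} and (B), the open
book
\[
(F,\psi),\qquad \psi=g\cdot\tau h\tau^{-1},
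\]
therefore supports $(M_{S,h},\xi_{S,h})\,\#\,(M_{S,g},\xi_{S,g})$. By (C), the
curves $c_1,\dots,c_n$ give a Legendrian link $\LL$ in this manifold, and
contact $(-1)$-surgery on $\LL$ yields the manifold supported by
$(F,\psi\tau)$. Now
\begin{equation}
\label{eqn:conj}
\psi\tau=g\,\tau\,h=h^{-1}(hg\,\tau)\,h,
\end{equation}
and $(F,hg\,\tau)$ supports $(M_{S,hg},\xi_{S,hg})$, by $n$ applications
of (A).
\end{proof}

\begin{remark}
Like the link in \cite{baldwin}, our $\LL$ has $n$ components. No smaller
number works for all $h$ and $g$. When $h=g=id$, the first Betti number must
drop from $2n$ to $n$, and surgery on a knot changes it by at most one.
\end{remark}

\section{Murasugi sums and stabilization}
\label{sec:murasugi}

When $m=1$, a Murasugi sum is a boundary connected sum, and (B) is the usual
open book description of a contact connected sum. The general case of (B)
follows from this one by induction on $m$, using (A) and the proposition below.
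The argument is analogous to the factorization of an exchange move of braids
into a stabilization and a destabilization \cite{bw}.

\begin{proposition}
\label{prop:reduce}
For $m\geq 2$, a Murasugi sum of $(S_1,\phi_1)$ and $(S_2,\phi_2)$ along a
$2m$-gon has a common positive stabilization with a Murasugi sum of the same
open books along a $2(m-1)$-gon.
\end{proposition}

\begin{proof}
Write the page as $F=X\cup P\cup Y$, with the arcs $u_1,v_1,u_2,v_2,\dots$
disjoint and in counterclockwise order. Cut $P$ into two disks $R$ and $P'$,
where $R$ contains $v_1$ and $u_2$, and $P'$ contains the other arcs. Put
$I=[0,\frac13]$ and $J=[\frac23,1]$. Identify $R$ with $[0,1]\times[0,3]$ so
that $R\cap P'$ is the top side, $v_1=I\times\{0\}$ and $u_2=J\times\{0\}$. Let
$B_1\subset R$ be the straight strip from $u_2$ to $u'=I\times\{3\}$, and let
$B_2\subset R$ be the straight strip from $v_1$ to $v'=J\times\{3\}$. After
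shrinking $S_1$ and $S_2$ by isotopies, we may assume that
\[
S_1=X\cup B_1\cup P',\qquad S_2=Y\cup B_2\cup P'.
\]
Complete $R$ to the annulus $A$ as before, and let $\tau$ be the shear of $A$.
With $F^+=F\cup A$, the open book $(F^+,\phi_1\phi_2\tau)$ is a positive
stabilization of $(F,\phi_1\phi_2)$.

At height $y$, the strips $B_2$ and $\tau(B_1)$ occupy the intervals
$I+\frac29y$ and $J+\frac79y$. These have length $\frac13$ and differ by a
translation of $\frac23+\frac59y\in[\frac23,\frac73]$, so they are disjoint in
$\mathbb{R}/3\mathbb{Z}$. Thus $\tau(S_1)\cap S_2=P'$. The attaching arcs on
$\partial P'$ occur in the order
\[
u_1,\ u',\ v',\ v_2,\ u_3,\ v_3,\ \dots,\ u_m,\ v_m.
\]
Fuse the neighbors $u_1$ and $u'$ into one arc by transferring a thin collar of
$P'$ to the $X$ side, and fuse $v'$ and $v_2$ in the same way. This exhibits
$F'=\tau(S_1)\cup S_2$ as a Murasugi sum along a $2(m-1)$-gon, with monodromy
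$\psi=\phi_2\cdot\tau\phi_1\tau^{-1}$.

The complement of $B_2\cup\tau(B_1)$ in $A$ consists of two quadrilaterals. One
has horizontal sides $[1,3]\times\{0\}\subset\partial F^+$ and
$[\frac13,\frac23]\times\{3\}\subset P'$, so it is glued to $F'$ along a single
arc. The other has horizontal sides $[\frac13,\frac23]\times\{0\}$ and
$[1,3]\times\{3\}$, both in $\partial F^+$. It is therefore a 1-handle, and the
core of $A$ runs over it once. So $(F^+,\psi\tau)$ is a positive stabilization
of $(F',\psi)$. As in (\ref{eqn:conj}), $\psi\tau=\phi_2\tau\phi_1$ is
conjugate to $\phi_1\phi_2\tau$, and the two stabilizations are equivalent.
\end{proof}

\end{document}
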